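\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sech}{sech}
\newcommand{\rr}{\mathbb R}
\newcommand{\hh}{\mathbb H}
\newcommand{\sol}{{\rm Sol_3}}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dbb}{\mathbb D}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{case}{Case}[section]
\newtheorem{ass}{Assertion}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[The Jenkins-Serrin problem in $\sol$ with an essential vertex]{The Jenkins-Serrin problem in $\rm S\lowercase{ol}_3$,\\ with possible essential vertex at infinity}
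\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53A10, 53C42; Secondary: 35J93}
\keywords{Minimal surface, Killing graph, unbounded domain, Jenkins-Serrin type theorem}

\begin{abstract}
Nguyen's Jenkins-Serrin theorem in $\sol=\hh^2\times_y\rr$ excludes the point $\infty$ of the half-plane from the vertices of the domain. We remove this restriction. For finite data that are bounded near $\infty$, we give necessary and sufficient conditions for existence on every Scherk domain. They consist of renormalized perimeter inequalities and of a new condition, with a sharp integral test, at edges asymptotic to the line $y=0$. Uniqueness fails in general. When no edge tends to $\infty$ horizontally and the data have limits there, we classify all solutions by monotone functions of the direction at infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

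The theorem of Jenkins and Serrin \cite{JS66} decides when a bounded plane domain carries a minimal graph with the values $+\infty$ on some straight edges $A_i$, $-\infty$ on other straight edges $B_i$, and continuous data on convex edges $C_i$. The answer is a list of inequalities between the side lengths of inscribed polygons. It was carried over to $\hh^2\times\rr$ by Nelli and Rosenberg \cite{NR02}, and to unbounded domains of $\hh^2$ by Collin and Rosenberg \cite{CR10} and by Mazet, Rodr\'iguez and Rosenberg \cite{MRR11}. Flat domains ending in half-strips were treated by Mazet \cite{Maz04}.

We study this problem in
\[
\sol=\Bigl(\{(x,y,t):y>0\},\ \frac{dx^2+dy^2}{y^2}+y^2dt^2\Bigr)
\]
for graphs $t=u(x,y)$ over domains of the half-plane $\hh^2$. Here straightness, convexity and length must be understood in the Euclidean sense. Nguyen \cite[Theorem 6.1]{Ngu} proved the Jenkins-Serrin theorem, with uniqueness, for domains whose ideal vertices lie on $\{y=0\}$. He calls these ideal points \emph{removable}. The remaining ideal point $\infty$, called \emph{essential}, is not allowed as a vertex, so that all edges have finite length.

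Del Prete, Manzano and Nelli \cite{DMN} have since proved the theorem in all Killing submersions, for relatively compact domains. Del Prete \cite{DP} solved the Dirichlet problem with finite data on domains contained in wedges or strips, and obtained Collin-Krust type estimates. Entire minimal graphs in $\sol$ were recently constructed by Del Prete, Manzano and Santiago \cite{DMS}. To our knowledge, no existence criterion in $\sol$ was known when infinite values are prescribed on edges of infinite length.

Our aim is to treat all Scherk domains. Near $\infty$ such a domain splits into finitely many \emph{ends}. Each end lies between two edges with asymptotic directions $\theta_-\le\theta_+$ in $[0,\pi]$, and $\gamma=\theta_+-\theta_-$ is its \emph{aperture}. Let $\Pc$ be an inscribed polygonal domain and $\Dbb_R$ the Euclidean disk of radius $R$ about the origin. Let $a_R(\Pc)$ and $b_R(\Pc)$ be the lengths of the parts of $\partial\Pc\cap\Dbb_R$ lying on the edges $A_i$ and $B_i$. Put
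\begin{gather}
\ell_R(\Pc)={\rm length}(\partial\Pc\cap\Dbb_R)+\sum_{\text{ends of }\Pc}2R\sin\frac\gamma2,\notag\\
\Delta_A(\Pc)=\lim_{R\to\infty}\bigl(\ell_R(\Pc)-2a_R(\Pc)\bigr),\qquad
\Delta_B(\Pc)=\lim_{R\to\infty}\bigl(\ell_R(\Pc)-2b_R(\Pc)\bigr).\label{Delta}
\end{gather}

These numbers alone do not decide existence. Call an end \emph{grazing} if one of its sides carries an infinite value and the other is asymptotic to $\{y=0\}$. Up to the reflection $x\mapsto-x$, the latter is eventually a graph $y=h(x)$, $x\ge x_0$, with $h$ convex and decreasing to $0$. Put $H(x)=1+\int_{x_0}^xh$. A grazing end is \emph{obstructed} if either $0<\gamma<\pi/2$, or
\begin{equation}\label{test}
\gamma=\frac\pi2\qquad\text{and}\qquad \int^\infty\frac{dx}{H(x)^2}=\int^\infty x\,h(x)\,dx=\infty .
\end{equation}
Finally, call $\Omega$ \emph{exceptional} if it has no edge $C_i$ and no end of positive aperture. Our main results are Theorems \ref{main} and \ref{class}, which read as follows.

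\begin{thmA}
Let $\Omega$ be any Scherk domain, with continuous data on the edges $C_i$ that are bounded near $\infty$.
\begin{itemize}
\item[\rm(i)] If $\Omega$ is not exceptional, the Dirichlet problem is solvable exactly when no end is obstructed and $\Delta_A(\Pc)>0$, $\Delta_B(\Pc)>0$ for all inscribed polygonal domains $\Pc$.
\item[\rm(ii)] If $\Omega$ is exceptional, it is solvable exactly when $\Delta_A(\Omega)=0$ and these inequalities hold for all $\Pc\ne\Omega$.
\end{itemize}
\end{thmA}

\begin{thmB}
Assume in addition that the problem is solvable, that no edge tends to $\infty$ in a horizontal direction, and that the data have limits $\alpha_-,\alpha_+\in[-\infty,+\infty]$ along the two sides of each end. In case {\rm(ii)} the solution is unique up to a constant. In case {\rm(i)} the radial limits
\[
g(\theta)=\lim_{r\to\infty}u(r\cos\theta,r\sin\theta),\qquad\theta_-<\theta<\theta_+,
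\]
exist outside a countable set. They give a bijection between the solutions $u$ and the choices, for each end of positive aperture, of a real function $g$ that runs monotonically from $\alpha_-$ to $\alpha_+$, jumps being allowed.
\end{thmB}

When $\infty$ is not a vertex there are no ends, and the two statements together are Nguyen's theorem. No growth condition is imposed on the solutions. Here are two examples. In both, the inscribed polygonal domains are wedges, so $\Delta_A=\Delta_B=+\infty$.
\begin{itemize}
\item On a wedge $\{\theta_-<\theta<\theta_+\}$ with $0<\theta_-<\theta_+<\pi$ and data $-\infty,+\infty$, there is exactly one solution for each nondecreasing $g:(\theta_-,\theta_+)\to\rr$. All these graphs are complete.
\item On $\{x>0,\ y>(1+x)^{-\alpha}\}$, $\alpha>0$, with data $+\infty$ on the vertical edge and $0$ on the curved one, a solution exists if and only if $\alpha<\frac12$ or $\alpha>2$.
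\end{itemize}
Theorem A is false for unbounded data, and Theorem B is false if horizontal directions are allowed (Remark \ref{sharp}). We do not classify the solutions in the latter case.

Truncating infinite edges to obtain length conditions is an idea of \cite{CR10}. That divergence sets minimize perimeter is known from the theory of generalized solutions, see \cite{Giu80,Giu84} and also \cite{EM}. Our uniqueness proof starts from the classical truncation argument used in \cite{JS66,CR10,Ngu}. The feature of $\sol$ that we exploit is that the hyperbolic area controls how far level curves are from being straight, and that this area grows only logarithmically in a Euclidean cone.

Section \ref{sec2} fixes the definitions and recalls what we need from \cite{Ngu}. Level curves and divergence sets are studied in Section \ref{sec3}. In Section \ref{sec4} we construct barriers and prove non-existence on obstructed ends. The two main theorems are proved in Section \ref{sec5}.

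\tableofcontents

\section{Preliminaries}\label{sec2}

\subsection{The minimal surface equation}
Lengths, convexity, the gradient $D$ and the divergence are Euclidean, and $(r,\theta)$ are polar coordinates. The hyperbolic area element is $y^{-2}dx\,dy$. We write $[w]_a^b=\min\{b,\max\{a,w\}\}$. The letter $C$ without index denotes constants that may change from line to line. Put
\[
X_u=\frac{y^2Du}{\sqrt{1+y^4|Du|^2}} .
\]
The graph of $u$ is minimal when $\Div X_u=0$ \cite[Proposition 2.5]{Ngu}, and $u$ is then called a \emph{minimal solution}. In general $\Div X_u$ is a positive multiple of
\begin{equation}\label{Q}
Qu=(1+y^4u_y^2)u_{xx}-2y^4u_xu_yu_{xy}+y^4u_x^2u_{yy}+\Bigl(u_{yy}+\frac{2u_y}y\Bigr).
\end{equation}
A \emph{supersolution} is a locally Lipschitz function $v$ with $\Div X_v\le0$ weakly. The minimum of two supersolutions is a supersolution. By strict convexity of the area integrand,
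\begin{equation}\label{mono}
(X_u-X_v)\cdot(Du-Dv)\ge0,\quad\text{with equality only where }Du=Dv .
\end{equation}
Write $X=X_u$. Since $|Du|=y^{-2}|X|/\sqrt{1-|X|^2}$, we have
\begin{gather}
(1-|X|)|Du|\le y^{-2},\qquad X\cdot Du\ge y^{-2}|X|^2,\label{el1}\\
\delta|Du|\le X\cdot Du+2\delta^2y^{-2}\qquad(0\le\delta\le\tfrac12).\label{el2}
\end{gather}
For \eqref{el2}, distinguish $|X|\ge\delta$ from $|X|<\delta$.

A \emph{flux field} is a measurable vector field $X=(X_1,X_2)$ with $|X|\le1$ and $\Div X=0$. On a simply connected domain it has a \emph{conjugate function} $\psi$, defined by $D\psi=(X_2,-X_1)$, which is $1$-Lipschitz on convex subsets. The flux $\int X\cdot\nu$ across an arc, which may lie in the boundary, is the increment of $\psi$ along it, up to orientation. On a boundary, $\nu$ is the outer normal.

\subsection{Scherk domains and their ends}

\begin{dfn}
Let $\Omega\subset\hh^2$ be a domain whose boundary in $\hh^2\cup\partial_\infty\hh^2$ consists of finitely many disjoint open arcs of $\hh^2$, the \emph{edges}, and of their endpoints, the \emph{vertices}. Each edge is a $C^2$ arc of the boundary of a convex set, and $\Omega$ lies locally on its convex side. The edges are divided into straight edges $A_i$, straight edges $B_i$, and edges $C_i$. The three unions are denoted by $\Ac,\Bc,\Cc$. Any ideal point, including $\infty$, may be a vertex.

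Fix $R_0$ so large that $\Dbb_{R_0}$ contains all vertices other than $\infty$, and that $\partial\Omega\setminus\Dbb_{R_0}$ consists of unbounded arcs, transverse to the circles $\{r=R\}$, along which $y$ is monotone. An \emph{end} is a component $E$ of $\Omega\setminus\overline\Dbb_{R_0}$. It is bounded by an arc $\kappa$ of $\{r=R_0\}$ and by two \emph{sides}, along which $\theta$ tends to $\theta_-\le\theta_+$.

We call $\Omega$ a \emph{Scherk domain} if no convex corner and no end of aperture $<\pi$ has both sides in $\Ac$ or both sides in $\Bc$.
\end{dfn}

The restriction on corners is the one made in \cite{Ngu}. The restriction on ends is necessary for existence, by Lemma \ref{ends}(i) and Proposition \ref{known}(d) below.

Let $f$ be continuous on $\Cc$. A \emph{solution of the Dirichlet problem} is a minimal solution on $\Omega$ with limits $+\infty$, $-\infty$ and $f$ at the points of $\Ac$, $\Bc$ and $\Cc$. Nothing is required at the vertices. An \emph{inscribed polygonal domain} is a domain $\Pc\subset\Omega$ bounded by finitely many segments, rays or lines whose endpoints are vertices of $\Omega$. Its ends are defined as for $\Omega$.

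A ray meets $\Dbb_R$ in length $R+{\rm const}+o(1)$. So an end of $\Pc$ contributes $cR+{\rm const}+o(1)$ to $\ell_R-2a_R$, with $c\ge0$. We have $c=0$ in exactly two cases:
\begin{equation}\label{neutral}
\begin{gathered}
\text{a half-strip with exactly one side in $\Ac$;}\\
\text{an end of aperture $\pi$ with both sides in $\Ac$.}
\end{gathered}
\end{equation}
In particular the limits \eqref{Delta} exist in $(-\infty,+\infty]$.

An end $E$ of aperture $<\pi$ becomes convex when a bounded piece is cut off by a line. An end of aperture $\pi$ contains $\{y>R_0\}$, and each of its points is joined to this half-plane by a vertical segment in $E$ of bounded length. There is at most one such end. In both cases, a conjugate function on $E$ satisfies
\begin{equation}\label{lip}
|\psi(p)-\psi(q)|\le|p-q|+C\qquad(p,q\in\overline E),
\end{equation}
with $C$ depending only on $E$.

\begin{lem}\label{ends}
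Let $X$ be a flux field on an end with straight sides.
\begin{itemize}
\item[\rm(i)] If $X\cdot\nu=1$ on both sides, or $X\cdot\nu=-1$ on both sides, the aperture is $\pi$.
\item[\rm(ii)] If the aperture is $0$ and $X\cdot\nu\equiv1$ or $X\cdot\nu\equiv-1$ on one side, the flux across $\{r=R\}$ tends to $0$ as $R\to\infty$.
\end{itemize}
\end{lem}
\begin{proof}
(i) We have $\psi=r+O(1)$ on one side and $\psi=-r+O(1)$ on the other. So \eqref{lip} gives $2r\le2r\sin(\gamma/2)+O(1)$.

(ii) Write the end as $\{s>0,\ 0<z<w\}$, with $\psi(s,0)=s$ after a change of sign. Comparing $\psi(s,z)$ with $\psi(0,0)$, and with $\psi(s',0)$ as $s'\to\infty$, we get $s\le\psi(s,z)\le\sqrt{s^2+z^2}$. The values of $s$ at the two endpoints of the circular arc differ by $o(1)$, and hence so do those of $\psi$.
\end{proof}

\subsection{Existence, compactness and maximum principle}
We use the following results of \cite{Ngu}, numbered as in the arXiv version of 2013.

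\begin{prop}\label{known}
\begin{itemize}
\item[\rm(a)] {\rm(Proposition 3.3, Theorem 6.1.)} If $\infty$ is not a vertex, any bounded continuous data on the edges are taken by a unique minimal solution. Ordered data give ordered solutions.
\item[\rm(b)] {\rm(Theorems 3.9, 5.1.)} A locally uniformly bounded sequence of minimal solutions has a subsequence converging smoothly on compact sets to a minimal solution. A sequence that is locally uniformly bounded below, and bounded at one point, is uniformly bounded near that point.
\item[\rm(c)] {\rm(Theorem 4.5.)} Let minimal solutions $u_n$ converge locally uniformly to $u$. Suppose that they are continuous up to a convex boundary arc, on which they converge locally uniformly to a continuous function, to $+\infty$ or to $-\infty$. Then $u$ takes these limit values on the arc.
\item[\rm(d)] {\rm(Proposition 4.6.)} On a straight boundary arc where $u\to\pm\infty$ one has $X_u\cdot\nu=\pm1$. Across a compact convex boundary arc where $u$ is continuous and finite, the absolute value of the flux is less than the length.
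\item[\rm(e)] {\rm(Lemma 4.3.)} Let $p$ be a point of a bounded domain enclosed by a convex arc and its chord. There is $M$ such that $|u(p)-c|\le M$ for every minimal solution $u$ equal to a constant $c$ on the arc.
\end{itemize}
\end{prop}

\begin{lem}[Maximum principle]\label{MP}
Let $u$ be a minimal solution and $v$ a supersolution on an open set $V\Subset\hh^2$. If $\limsup(u-v)\le0$ at all but finitely many points of $\partial V$, then $u\le v$.
\end{lem}
\begin{proof}
Let $\delta>0$ and $w=[u-v-\delta]_0^1$. Take cutoff functions $\eta\to1$ that vanish near the excluded points, with $\int|D\eta|\to0$. Testing with $\eta w$ gives $\int\eta\,(X_u-X_v)\cdot Dw\le2\int|D\eta|$. By \eqref{mono}, $w$ is locally constant, hence zero.
\end{proof}

\section{Level curves and Divergence set theorem}\label{sec3}

\subsection{Level curves}
For a regular value $t$ of a minimal solution $u$, let $\mu_t$ be the measure $(1-|X_u|)\,ds$ on $\{u=t\}$. By the coarea formula and \eqref{el1}, for every Borel function $\omega\ge0$,
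\begin{equation}\label{coarea}
\int_\rr\Bigl(\int\omega\,d\mu_t\Bigr)dt\le\iint\omega\,\frac{dx\,dy}{y^2}.
\end{equation}
The right-hand side is finite when $\omega$ is $r^{-1/2}$ on a cone $\{y\ge cr,\ r\ge R_0\}$, $c>0$, and $0$ elsewhere. If a level curve is traversed with the larger values of $u$ on the left, then
\begin{equation}\label{dpsi}
d\psi=|X_u|\,ds=ds-d\mu_t .
\end{equation}
By the maximum principle, an end contains no closed regular level curve.

\begin{lem}[Direction lemma]\label{dir}
Let $E$ be an end and $\sigma\subset\overline E$ an arc of a regular level set $\{u=t\}$, parametrized by arclength $s\ge0$. Assume $\int_\sigma r^{-1/2}d\mu_t\le\Lambda$ and $|\sigma(0)|\le\Lambda$. There is $C=C(E,\Lambda)$ such that, for $1\le s\le s'$,
\[
\mu_t(\sigma[0,s])\le C\sqrt s,\qquad\bigl||\sigma(s)|-s\bigr|\le C\sqrt s,\qquad|\theta(\sigma(s'))-\theta(\sigma(s))|\le Cs^{-1/4}.
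\]
\end{lem}
\begin{proof}
The first bound holds because $r\le\Lambda+s$ on $\sigma[0,s]$. The second follows from it by \eqref{dpsi} and \eqref{lip}. Let $s\le s'\le2s$, and let $\phi$ be the angle between $p=\sigma(s)$ and $q=\sigma(s')$. Then $|q|-|p|\cos\phi\le|q-p|\le s'-s$. Hence $|p|(1-\cos\phi)\le C\sqrt s$, and $\phi\le Cs^{-1/4}$. Summing over dyadic intervals gives the third bound.
\end{proof}

\begin{cor}\label{hug}
Let $u$ solve the Dirichlet problem, and let $E$ be an end with a side in $\Ac$ of direction $\theta_0\in(0,\pi)$. Let $I\Subset(0,\pi)$ be an open interval containing $\theta_0$, and enlarge $R_0$ so that this side lies in $\{\theta\in I\}$. Then for all $t>0$ outside a set of finite measure, every arc of $\{u=t\}\cap\overline E$ that starts on $\kappa$ stays in $\{\theta\in I\}$.
\end{cor}
\begin{proof}
By \eqref{coarea} and Sard's theorem, it suffices to consider large regular values $t$ with $\int_{E\cap\{\theta\in I\}}r^{-1/2}d\mu_t\le1$. Up to the first exit from $\{\theta\in I\}$, Lemma \ref{dir} applies with a constant independent of $t$. Fix a large $s_1$. The other side of $E$ is not in $\Ac$, so for large $t$ the set $\{u=t\}\cap\overline E\cap\{r\le R_0+s_1\}$ is arbitrarily close to the given side. Thus the arc does not exit before time $s_1$. Also $\theta(\sigma(s_1))$ is close to $\theta_0$, because $|\sigma(s_1)|$ is large. Afterwards $\theta$ changes by at most $Cs_1^{-1/4}$, so there is no exit.
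\end{proof}

\subsection{Divergence set theorem}
Let $\Omega$ be a Scherk domain and $\Omega_n=\Omega\cap\Dbb_n$.

\begin{thm}[Divergence set theorem]\label{div}
Let $u_n$ be minimal solutions on $\Omega_n$, continuous up to the edges, and let $I_n$ be bounded open intervals with lengths tending to $\infty$. Assume that, for large $n$, $u_n\ge\sup I_n$ on any given compact subset of $\Ac$, and $u_n\le\inf I_n$ on any given compact subset of $\Bc\cup\Cc$. Along a subsequence, there are regular values $t_n\in I_n$, an open set $U\subset\Omega$ and a flux field $X$ on $\Omega$ with the following properties, where $U'=\Omega\setminus\overline U$.
\begin{itemize}
\item[\rm(i)] The measures $\mu_{t_n}$ of $u_n$ tend to $0$ on compact subsets of $\hh^2$, $X_{u_n}\to X$ weakly, and $\one_{\{u_n>t_n\}}\to\one_U$ in $L^1_{\rm loc}$.
\item[\rm(ii)] $X\cdot\nu=-1$ on $\partial U\setminus\Ac$, and $X\cdot\nu=1$ on $\partial U'\setminus(\Bc\cup\Cc)$.
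\item[\rm(iii)] On each compact subset of $U$ (resp.\ $U'$), $u_n>t_n$ (resp.\ $u_n<t_n$) for large $n$.
\item[\rm(iv)] $U$ has finitely many components, and they are inscribed polygonal domains.
\end{itemize}
\end{thm}
\begin{proof}
Apply \eqref{coarea} to a positive continuous $\omega$ on $\hh^2$ with finite hyperbolic integral. This gives regular values $t_n\in I_n$ with $\int\omega\,d\mu_{t_n}\to0$. Put $U_n=\{u_n>t_n\}$, and pass to a weak limit $X$ of $X_{u_n}$.

Let $O$ be a small disk centered at a point of $\Omega\cup\Bc\cup\Cc$, so that $O\cap\Omega$ is convex. For large $n$, $\overline U_n$ does not meet $O\cap\partial\Omega$. For $0\le\zeta\in C_c^1(O)$, the divergence theorem gives
\begin{equation}\label{per}
\int_{\partial U_n}\zeta\,ds=-\int_{U_n}X_{u_n}\cdot D\zeta+\int\zeta\,d\mu_{t_n}.
\end{equation}
So the perimeters are locally bounded. Near a point of $\Ac$ the same applies to $\{u_n<t_n\}$ and $-X_{u_n}$. Compactness in $BV$ now gives a limit set $U$ as in (i). By lower semicontinuity,
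\begin{equation}\label{cal}
\int\zeta\,|D\one_U|\le-\int_UX\cdot D\zeta .
\end{equation}

Extend the conjugate function of $X$ from $O\cap\Omega$ to a $1$-Lipschitz function on $O$. This extends $X$ to a flux field on $O$. Let $V$ differ from $U$ only within a compact subset of $O$, near which $\zeta=1$. The right-hand side of \eqref{cal} then equals $-\int_VX\cdot D\zeta\le\int\zeta|D\one_V|$. Thus $U$ minimizes perimeter in the whole disk $O$. By the regularity of minimizing sets in the plane \cite{Giu84}, we may take $U$ open, with $\partial U\cap O$ a locally finite union of disjoint chords. Since $|X\cdot\nu|\le1$, \eqref{cal} forces $X\cdot\nu=-1$ on them. Together with the symmetric argument for $U'$, this proves (ii).

If $\overline O\subset U'$, then \eqref{per} shows that the length of $\partial U_n$ in any smaller disk tends to $0$. So does the area of $U_n$. Hence $u_n<t_n$ on most circles concentric with $O$, and inside them by the maximum principle. The same reasoning applies in $U$, which proves (iii).

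The chords lie in $\overline\Omega$, so by convexity a chord that meets an edge is contained in it. Therefore each edge either is straight and contained in $\partial U$, or is disjoint from $\partial U$. Moreover $\partial U\cap\Omega$ is a union of disjoint straight arcs, locally finite in $\overline\Omega$ away from the vertices, and these arcs can stop only at vertices. Only finitely many of them are bounded.

Suppose that three half-arcs go to infinity in the same end $E$. A large generic circle crosses finitely many arcs in $E$, at three points at least, and each crossing continues outwards as a ray. On the region between two consecutive rays, $X\cdot\nu$ has the same value $\pm1$ on both sides. By Lemma \ref{ends}(i) we obtain two disjoint regions of aperture $\pi$, which is impossible. So there are finitely many arcs, and (iv) follows.
\end{proof}

\section{Barriers and Non-existence theorem}\label{sec4}

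\subsection{Barriers}

\begin{lem}\label{bar1}
For each $a\in\rr$ there is a supersolution $v_a$ on $\{x>ay\}\subset\hh^2$, homogeneous of degree $-1$, that tends to $+\infty$ at the line $x=ay$. It satisfies $v_a>0$ if $a<0$, and $v_a\ge-(2a+2)/y$ if $a\ge0$.
\end{lem}
\begin{proof}
For $v=\varphi(\xi)/y$ with $\xi=x/y$, one computes
\[
y^3Qv=(1+\xi^2+\varphi^2)\varphi''+2\varphi'(\xi-\varphi\varphi').
\]
For $\varphi=b+k/(\xi-a)$ this equals $2k(\xi-a)^{-3}(1+a\xi+b\varphi)$. We join two such hyperbolas. Take $b=d=a/2$ if $a<0$, and $b=-a-1$, $d=a+1$ if $a\ge0$. Put $(a',b')=(a-d,b-d)$, which is $(a/2,0)$ or $(-1,-2a-2)$ respectively. For large $L$ let
\[
\varphi(\xi)=b+\frac{L^2}{\xi-a}\quad(a<\xi\le a+L),\qquad
\varphi(\xi)=b'+\frac{(L+d)^2}{\xi-a'}\quad(\xi\ge a+L).
\]
This function is $C^1$, and $\varphi>b'$. On the first arc,
\[
1+a\xi+b\varphi\le1+a^2+b^2+(\max\{a,0\}+b)L .
\]
On the second, $1+a'\xi+b'\varphi\le1+a'^2+b'^2+a'(L+d)$. Both bounds are negative for large $L$.
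\end{proof}

\begin{lem}\label{bar2}
Let $h\in C^2[0,\infty)$ be positive, convex and decreasing to $0$. Assume that one of the integrals in \eqref{test} converges. Then $V=\{x>0,\ y>h(x)\}$ carries a supersolution $v$, continuous on $\overline V\cap\{x>0\}$, that tends to $+\infty$ at $\{x=0\}$ and is bounded below on the graph of $h$.
\end{lem}
\begin{proof}
\emph{First case: $\int^\infty H^{-2}<\infty$.} For small $\delta>0$ put
\[
c(x)=\delta\int_0^xh,\quad G=100c',\quad P=\frac1y-\frac1{y+c},\quad v=\int_x^\infty\frac{ds}{c(s)^2}-GP .
\]
On $V$ we have $0\le GP\le100\delta$, so it remains to show $Qv\le0$. By convexity $|h'(x)|\le h(0)/x$. Hence $\varepsilon=\sup(c|G'|+Gc')\le200\delta^2h(0)^2$ is small, and $G\le1$. Differentiating, and using $G''\ge0$ for the last inequality, we find
\[
|v_x+c^{-2}|\le\frac\varepsilon{cy},\qquad y^2|v_y|\le G,\qquad y^2|v_{xy}|\le\frac{2\varepsilon}c,\qquad v_{xx}\le(2+3\varepsilon)\frac{c'}{c^3}.
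\]
Let $Z=G/(c^2\min\{y,c\})$. The first term of \eqref{Q} is at most $0.06Z$, and the second is at most $8\varepsilon Z$. The last two terms are nonpositive, because
\[
v_{yy}\le-\frac{6Gc}{(y+c)^4},\qquad v_{yy}+\frac{2v_y}y=-\frac{2Gc}{y(y+c)^3}.
\]
If $y\le c$, the fourth term is at most $-Z/4$. If $y\ge c$, then $|v_x|\ge1/(2c^2)$ and the third term is at most $-3Z/32$. So $Qv<0$ when $\delta$ is small.

\emph{Second case: $\int^\infty xh<\infty$.} The function $v_0$ of Lemma \ref{bar1} is bounded on $V\cap\{1\le x\le2\}$, say $|v_0|\le m$ there. Put $k=2m+2$. Fix a smooth function $P(y)$ with $0\le P\le1/y$, equal to $1/y-y$ for $y\le\frac12$ and to $0$ for $y\ge1$. Let
\[
G(x)=16k\int_N^\infty s\,h(s)\sech(x-s)\,ds .
\]
Then $|G'|,|G''|\le G$, and $G(x)\ge5kxh(x)$ for large $x$. Both $\sup G$ and $\int G$ tend to $0$ as $N\to\infty$. For $x\ge1$ define
\[
w=F(x)+G(x)P(y),\qquad F(1)=m+1,\quad F'(1)=-k,\quad F''=-KG .
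\]
As long as $G\le\frac14$ and $|F'|\le2k$, substitution in \eqref{Q} gives
\[
Qw\le(C-K)G+(10G^2-1)\frac Gy\quad(y\le\tfrac12),\qquad Qw\le(C-K)G\quad(y\ge\tfrac12),
\]
with $C$ depending only on $k$ and $P$. Here we used $P''+2P'/y=-2/y$ for $y\le\frac12$. Take $K=C$, and then $N$ so large that $G<\min\{\frac14,h(2)\}$ and $K\int G\le k$.

Then $w$ is a supersolution, with $w>v_0$ on $\overline V\cap\{x=1\}$ and $w<v_0$ on $\overline V\cap\{x=2\}$. Also $w(x,h(x))\ge-2kx+3kx$ for large $x$. So we can take $v=v_0$ for $x\le1$, $v=\min\{v_0,w\}$ for $1\le x\le2$, and $v=w$ for $x\ge2$.
\end{proof}

\subsection{Non-existence theorem}

\begin{thm}\label{nonex}
If $f$ is bounded near $\infty$ and the Dirichlet problem has a solution $u$, then no end of $\Omega$ is obstructed.
\end{thm}
\begin{proof}
Let $E$ be a grazing end with $0<\gamma\le\pi/2$. Using $x\mapsto-x$, $u\mapsto-u$ and adding a constant, we may assume that one side is $y=h(x)$, with $1\le f\le M$ on it, and that the other lies in $\Ac$ and has direction $e=(\cos\gamma,\sin\gamma)$. Let $X=X_u$, with conjugate function $\psi$ on $E$. Put $c(x)=\psi(x,h(x))$.

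On the straight side, $\psi(q)-q\cdot e$ is constant. Let $q\to\infty$ along it in \eqref{lip}. After adding a constant to $\psi$, we get
\begin{equation}\label{low}
\psi(p)\ge p\cdot e\qquad\text{on }\overline E .
\end{equation}

\begin{ass}\label{as1}
If $c$ is unbounded, then $u$ is bounded below on $E$ and $c\le CH$.
\end{ass}
Let $t\notin[0,M]$ be a regular value, so that $\{u=t\}$ does not reach the sides. Suppose that $\psi$ decreases along a branch of this set going to infinity. By \eqref{low}, $\psi$ and $p\cdot e$ are bounded on the branch. Then $\gamma=\pi/2$, $y$ is bounded on the branch, and $c(x)\le\psi(x,y)+y$ is bounded, contrary to the hypothesis. By \eqref{dpsi}, no level curve can therefore go to infinity in both directions. So every component of $\{u=t\}\cap\overline E$ meets $\kappa$.

Taking $t<\min\{0,\inf_\kappa u\}$ shows that $u$ is bounded below. By Corollary \ref{hug} there is $t>M$ with $\{u=t\}\cap E\subset\{\theta>\gamma/2\}$. Hence $u<t$ on $E\cap\{\theta\le\gamma/2\}$.

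In particular $|u|<M'$ for some $M'$ on the layer $\{h\le y\le2h,\ x\ge x_1\}$, with $x_1$ large. Put
\[
v=(2M'+1)(y/h-1)-M'-1,\qquad w=[u-v]_0^1 .
\]
Then $w=1$ near $y=h$ and $w=0$ near $y=2h$. By \eqref{el1}, $X\cdot Dw\ge-y^2|Dv|^2/4\ge-C$ on the layer. On the lower boundary, $X\cdot\nu\,ds=-dc$. The divergence theorem gives $c(x)-c(x_1)\le2h(x_1)+C\int_{x_1}^xh$.\hfill$\Diamond$

\smallskip
If $\gamma<\pi/2$, then $c\ge x\cos\gamma$ by \eqref{low}. This contradicts Assertion \ref{as1}, since $H=o(x)$. So $\gamma=\pi/2$. Let $K(x)$ be a large constant if $c$ is bounded, and a large multiple of $H(x)$ otherwise. For $x\ge x_1$, with $x_1$ large,
\begin{equation}\label{sand}
c\le K/2,\qquad y\le\psi\le y+K/2,\qquad0\le K'\le1/8 .
\end{equation}
Let $m(x)$ be the minimum of $u(x,y)$ over $K(x)/2\le y\le2K(x)$.

\begin{ass}\label{as2}
For all $S>x_1$, $\displaystyle\int_{x_1}^SK^{-2}dx\le C\bigl(1+\max\{0,-m(S)\}\bigr)$.
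\end{ass}
Let $\zeta=\psi/K$. Where $1<\zeta<2$ we have $K/2<y<2K$. For almost every $k\in(1,2)$, the set $\{\zeta=k,\ x_1\le x\le S\}$ is a compact regular curve, transverse to the two vertical boundaries. Orient it with the larger values of $\zeta$ on the left. Its algebraic intersection number with these verticals is $1$, so at least one component runs from $x=x_1$ to $x=S$.

Let $N$ be the union of all such components, for all these $k$. Their number, integrated in $k$, is at most $\int_{K/2}^{2K}|\zeta_y(S,y)|\,dy\le2$. By the coarea formula,
\[
\iint_N(u_x\zeta_y-u_y\zeta_x)=\int_1^2\sum\bigl(u(\text{end})-u(\text{start})\bigr)dk\ge-C-2\max\{0,-m(S)\}.
\]
On the other hand, by \eqref{el2} with $\delta=4K'$ and by \eqref{el1}, on $N$ we have
\[
u_x\zeta_y-u_y\zeta_x=\frac{-X\cdot Du+\zeta K'u_y}K\le-\frac{|X|^2}{8K^3}+\frac{16K'^2}{Ky^2}.
\]
On each vertical slice of $N$, $\zeta$ takes almost every value in $(1,2)$. So on that slice $\int|X|\,dy\ge K$, and hence $\int|X|^2dy\ge K/2$. The integral of the right-hand side over the slice is therefore at most $-1/(16K^2)+32K'^2/K^2$. The last term is integrable on $(x_1,\infty)$ because $0\le K'\le1/8$.\hfill$\Diamond$

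\smallskip
If $c$ is unbounded, the two assertions give $\int^\infty H^{-2}<\infty$. The next assertion completes the proof.

\begin{ass}
If $c$ is bounded, then $\int^\infty xh<\infty$.
\end{ass}
Now $K$ is constant. By Assertion \ref{as2} there is $\beta>0$ such that, for all $x$ beyond some $x_2\ge1$, $u(x,y_x)\le-\beta x$ for some $y_x\in[K/2,2K]$. The function $w=[1+u/(\beta x)]_0^1$ equals $1$ near $y=h$ and vanishes at $(x,y_x)$. Put
\[
I(x)=\int_h^\infty e^{-y}w\,dy,\qquad J(x)=\frac1{\beta x}\int_{\{0<w<1\}}e^{-\psi}w\,X\cdot Du\,dy .
\]
Since $X\cdot D\psi=0$, the field $w^2e^{-\psi}X$ has divergence $2e^{-\psi}w\,X\cdot Dw$. Its flux out of $\{x_2<x<S,\ y>h\}$ is at most $3$. Indeed, the bottom contributes $-\int e^{-c}dc\le1$, and each vertical side at most $\int_0^\infty e^{-y}dy$. Where $0<w<1$, we have $X\cdot Dw\ge X\cdot Du/(\beta x)-1/x$. Thus
\begin{equation}\label{IJ}
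\int_{x_2}^SJ\,dx\le\frac32+\int_{x_2}^S\frac Ix\,dx .
\end{equation}

We integrate $(w^2)_y$ from $y_x$, and then use \eqref{el2} with $\delta=\frac12\min\{y,1\}$, together with \eqref{sand}. This gives
\[
I^2\le\int_h^\infty e^{-y}w^2dy\le C\int_h^\infty e^{-y}\min\{y,1\}\,w|w_y|\,dy\le C\Bigl(J+\frac1x\Bigr).
\]
So $I/x\le J/2+Cx^{-3/2}$, and \eqref{IJ} yields $\int^\infty J<\infty$.

Finally, apply \eqref{el2} on $h<y<y_x$ with $\delta=\min\{\frac12,\beta xh/8\}$:
\[
\int_{\{0<w<1,\ y<y_x\}}w\,X\cdot Du\,dy\ge\frac{\delta\beta x}2-\frac{2\delta^2}h\ge\frac{\delta\beta x}4 .
\]
As $\psi\le5K/2$ there, $\min\{1,xh\}\le CJ$, so $\min\{1,xh\}$ is integrable. If $xh(x)\ge1$, then $sh(s)\ge\frac12$ on $[x/2,x]$. Hence $xh<1$ for large $x$, and the assertion follows.
\end{proof}

\section{Jenkins-Serrin type theorems}\label{sec5}

\subsection{Existence theorem}

\begin{thm}\label{main}
Let $\Omega$ be a Scherk domain, and let $f$ be continuous on $\Cc$ and bounded near $\infty$.
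\begin{itemize}
\item[\rm(i)] If $\Omega$ is not exceptional, the Dirichlet problem has a solution if and only if no end is obstructed and every inscribed polygonal domain $\Pc$ satisfies
\begin{equation}\label{cond}
\Delta_A(\Pc)>0,\qquad\Delta_B(\Pc)>0 .
\end{equation}
\item[\rm(ii)] If $\Omega$ is exceptional, it has a solution if and only if $\Delta_A(\Omega)=0$ and \eqref{cond} holds for every inscribed $\Pc\ne\Omega$.
\end{itemize}
\end{thm}
\begin{proof}
We begin with necessity. Let $u$ be a solution. By Theorem \ref{nonex} no end is obstructed. For a flux field $X$ and an end of $\Pc$, let $F_R$ be the outward flux across its arc $\{r=R\}$. The total flux out of $\Pc\cap\Dbb_R$ vanishes, and so
\begin{equation}\label{id}
\begin{split}
\ell_R(\Pc)-2a_R(\Pc)={}&\int_{(\partial\Pc\setminus\Ac)\cap\Dbb_R}(1+X\cdot\nu)-\int_{\partial\Pc\cap\Ac\cap\Dbb_R}(1-X\cdot\nu)\\
&+\sum_{\text{ends}}\Bigl(2R\sin\frac\gamma2+F_R\Bigr).
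\end{split}
\end{equation}
Take $X=X_u$, so that the second integral is zero. We may assume that all ends of $\Pc$ are as in \eqref{neutral}, since otherwise $\Delta_A(\Pc)=+\infty$.

The term of a half-strip tends to $0$ by Lemma \ref{ends}(ii). For an end of aperture $\pi$, we compute $F_R$ on the broken line that joins the endpoints of the arc through $(\pm2R_0,2R_0)$. It has length $2R+o(1)$, and $|X_u|<1$ on its fixed middle segment. So the term of this end has a positive lower limit. The first integral is nonnegative and nondecreasing in $R$. It is eventually positive if $\partial\Pc$ contains an arc of $\Omega\cup\Cc$, by Proposition \ref{known}(d).

Thus $\Delta_A(\Pc)>0$, unless $\Pc=\Omega$ is exceptional. In that case each end is a half-strip between $\Ac$ and $\Bc$, all the terms tend to $0$, and $\Delta_A(\Omega)=0$. The argument for $\Delta_B$ is symmetric.

\smallskip
For sufficiency we need the following remark.

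\begin{ass}\label{as4}
Let $U$ be given by Theorem \ref{div}. If a component $\Pc$ of $U$ has no end of positive aperture, then $\Delta_A(\Pc)\le0$.
\end{ass}
Each end of $\Pc$ is a half-strip. It has a side not in $\Ac$, because $\Omega$ is a Scherk domain. By Theorem \ref{div}(ii) and Lemma \ref{ends}(ii), the first integral in \eqref{id} vanishes and the sum tends to $0$.\hfill$\Diamond$

\smallskip
For large $n$, Proposition \ref{known}(a) gives a minimal solution $u_n$ on $\Omega_n$ with the values $n$ on $\Ac$, $-n$ on $\Bc$, $[f]_{-n}^n$ on $\Cc$, and a constant $c_{n,E}$ on the outer arc $E\cap\{r=n\}$ of each end $E$. We take $c_{n,E}=0$, except in two situations.
\begin{itemize}
\item $E$ is grazing, of aperture $\pi/2$. Say its straight side is in $\Ac$ and $\theta_-=0$; the other cases are symmetric. Lemma \ref{bar2} gives a barrier $v$ on $E\cap\{x>x_0\}$, for a large $x_0$. Add a constant so that $v\ge|f|$ on the curved side. Let $c_{n,E}$ be the infimum of $v$ on the part of the outer arc where it is defined.
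\item $E$ has aperture $\pi$, with both sides in $\Ac$ or both in $\Bc$. Let $p_0=(0,2R_0)$. We choose this constant last, so that $u_n(p_0)=0$. This is possible because $u_n(p_0)$ is a continuous function of $c_{n,E}$ by Proposition \ref{known}(a), and stays within bounded distance of $c_{n,E}$ by Proposition \ref{known}(e) applied to $\Dbb_n\cap\{y>R_0\}$.
\end{itemize}

\begin{case}\label{case1}
$\Omega$ is not exceptional.
\end{case}
We show that $u_n$ is locally uniformly bounded above. Otherwise, along a subsequence, $u_n(p_n)\to\infty$ with $p_n\to p\in\Omega$. Apply Theorem \ref{div} with $I_n=(M_n/2,M_n)$, where $M_n=\min\{n,u_n(p_n)\}$. By part (iii), $U\ne\emptyset$. By Assertion \ref{as4} and \eqref{cond}, $U$ has an end of positive aperture, inside some end $E$ of $\Omega$. We exclude each possibility for $E$.

(a) \emph{Exactly one side of $E$ is in $\Ac$.} After a reflection, it is the side of direction $\theta_+$. If $E$ is grazing of aperture $\pi/2$, Lemma \ref{MP} gives $u_n\le v$. Then $U$ misses $E\cap\{x>x_0\}$, a contradiction.

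Otherwise, since $E$ is not obstructed, either $\theta_+>\pi/2$ or $\inf_Ey>0$. Take $\theta'<\theta_+$ close to $\theta_+$, and put
\begin{equation}\label{Eprime}
a=\cot\theta',\qquad E'=E\cap\{x-ay>x_0\},
\end{equation}
with $x_0>0$ so large that $\overline{E'}$ misses $\kappa$ and the side of direction $\theta_+$. By Lemma \ref{bar1}, $v_a(x-x_0,y)$ is bounded below on $E'$. Lemma \ref{MP} gives $u_n\le v_a(x-x_0,y)+C$ on $E'\cap\Dbb_n$, with $C$ independent of $n$. So $U$ misses $E'$. Letting $\theta'\to\theta_+$, we see that the ends of $U$ in $E$ have aperture $0$, a contradiction.

(b) \emph{Both sides of $E$ are in $\Ac$.} By Theorem \ref{div}(ii) and Lemma \ref{ends}(i), an end of $U'$ in $E$ would have aperture $\pi$. This would leave no room for our end of $U$, so $U'$ has no end in $E$. Any arc of $\partial U$ that meets $E$ goes to infinity in $E$, so there is no such arc. Hence $E\subset U$ and $u_n(p_0)>t_n$, whereas $u_n(p_0)=0$.

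In the remaining cases no side of $E$ is in $\Ac$. By Lemma \ref{ends}(i), our end of $U$ then has aperture $\pi$, and so has $E$.

(c) \emph{No side of $E$ is in $\Ac$, and at least one is in $\Cc$.} For large $n$, $u_n<t_n$ on the sides and on the outer arc. The divergence theorem on $E\cap\{u_n>t_n\}$ bounds $\int_{E\cap\{u_n=t_n\}}|X_{u_n}|\,ds$ by the length of $\kappa$. By Theorem \ref{div}(i) and lower semicontinuity, $\partial U\cap\overline E$ has finite length. This is again a contradiction.

(d) \emph{Both sides of $E$ are in $\Bc$.} Then $\Omega$ has no end with both sides in $\Ac$. So (a)--(c), applied to $-u_n$, already show that $u_n$ is locally uniformly bounded below. Since $u_n(p_0)=0$, Proposition \ref{known}(b) gives $|X|<1$ near $p_0$.

Now $p_0\notin U$, while $U$ contains the far part of the $y$-axis. So an arc of $\partial U$ meets $\{y>R_0\}$. Since our end of $U$ has aperture $\pi$, this arc is a full horizontal line. On it $\psi=\pm x+{\rm const}$. As $\psi$ is $1$-Lipschitz, the same formula holds on all of $\{y>R_0\}$. This contradicts $|X|<1$ near $p_0$.

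Thus $u_n$ is locally uniformly bounded above, and by symmetry also below. By Proposition \ref{known}(b) and (c), a subsequence converges to a solution of the Dirichlet problem.

\begin{case}
$\Omega$ is exceptional.
\end{case}
Here $|u_n|\le n$. Suppose that $u_n(p_n)-u_n(q_n)\to\infty$ along a subsequence, with $p_n,q_n$ in a compact subset of $\Omega$. Theorem \ref{div} with $I_n=(u_n(q_n),u_n(p_n))$ gives a set $U$ different from $\emptyset$ and from $\Omega$. Assertion \ref{as4} then contradicts \eqref{cond}.

So, for fixed $p\in\Omega$, a subsequence of $u_n-u_n(p)$ converges to a minimal solution. It has constant boundary values $\alpha$ on $\Ac$ and $-\beta$ on $\Bc$, where $\alpha,\beta\in[0,\infty]$ and $\alpha+\beta=\infty$. If $\beta<\infty$, we regard the edges $B_i$ as edges with finite data, and the necessity part gives $\Delta_A(\Omega)>0$. If $\alpha<\infty$, it gives $-\Delta_A(\Omega)=\Delta_B(\Omega)>0$. Both are excluded, so $\alpha=\beta=\infty$.
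\end{proof}

\subsection{The trace at infinity}
Call an end \emph{conical} if $0<\theta_-\le\theta_+<\pi$. Let $E$ be a conical end on which the data have limits $\alpha_\pm$ along the sides of directions $\theta_\pm$. These limits are $+\infty$ on $\Ac$, $-\infty$ on $\Bc$, and finite on $\Cc$. When working in one end we assume, after a reflection, that $\alpha_-\le\alpha_+$.

Let $u$ solve the Dirichlet problem. By \eqref{coarea}, the function $\Lambda_u(t)=\int_Er^{-1/2}d\mu_t$ is integrable on $\rr$. Call $t$ \emph{good} if it is a regular value, $t\ne\alpha_\pm$ and $\Lambda_u(t)<\infty$. Almost every $t$ is good.

\begin{lem}\label{level}
Let $t$ be good. If $t\notin(\alpha_-,\alpha_+)$, then $\{u=t\}\cap E$ is bounded. If $t\in(\alpha_-,\alpha_+)$, this set is, up to a bounded set, a single curve $\Gamma_t$ going to infinity, along which $\psi$ increases. There are then $\theta_u(t)\in[\theta_-,\theta_+]$ and $C$ such that, in $E\cap\{r\ge C\}$,
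\begin{equation}\label{sep}
u>t\ \text{ if }\ \theta>\theta_u(t)+Cr^{-1/4},\qquad u<t\ \text{ if }\ \theta<\theta_u(t)-Cr^{-1/4}.
\end{equation}
The constant $C$ is uniform for large $|t|$ with $\Lambda_u(t)\le1$. The function $\theta_u$ is nondecreasing. If $\alpha_\pm=\pm\infty$, then $\theta_u(t)\to\theta_\pm$ as $t\to\pm\infty$.
\end{lem}
\begin{proof}
Choose $R_1\ge R_0$ so that the data differ from $t$ for $r\ge R_1$, and so that $\{r=R_1\}$ is transverse to the level set. Consider the level set in $E\cap\{r\ge R_1\}$. By Lemma \ref{dir} and \eqref{dpsi}, each branch going to infinity has a limit direction, and $\psi=\pm r+o(r)$ along it. Since $\gamma<\pi$, \eqref{lip} shows that the sign is the same for all branches. So no component goes to infinity in both directions. Hence all components meet $\{r=R_1\}$, and they are finite in number.

The number of unbounded branches, counted with their common sign, is the algebraic intersection number of the level set with a large circle. This is $1$ if $\alpha_-<t<\alpha_+$, and $0$ otherwise. To obtain \eqref{sep}, use Lemma \ref{dir} and follow a circular arc to a side of $E$.

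For large $|t|$ we can take $R_1\le R_0+1$. If $\Lambda_u(t)\le1$, Lemma \ref{dir} then has a uniform constant, and it also bounds the lengths of the compact components. Monotonicity follows from \eqref{sep}, and the last claim from Corollary \ref{hug}.
\end{proof}

For $\theta_-<\theta<\theta_+$ put
\[
g(\theta)=\sup\bigl(\{\alpha_-\}\cup\{t\in(\alpha_-,\alpha_+)\text{ good}:\theta_u(t)<\theta\}\bigr).
\]
By Lemma \ref{level}, $g$ is finite and nondecreasing, with values in $[\alpha_-,\alpha_+]$. At each continuity point of $g$ we have $u(r\cos\theta,r\sin\theta)\to g(\theta)$ as $r\to\infty$. We call $g$ the \emph{trace} of $u$ on $E$.

\begin{dfn}
An \emph{admissible trace} on an end of positive aperture is a function $g:(\theta_-,\theta_+)\to\rr$ whose extension by $g(\theta_\pm)=\alpha_\pm$ is monotone on $[\theta_-,\theta_+]$. Functions that agree outside a countable set are identified.
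\end{dfn}

\subsection{Classification theorem}

\begin{thm}\label{class}
Let $\Omega$ satisfy the conditions of Theorem \ref{main}. Assume that all its ends are conical, and that $f$ has a finite limit along each side of an end contained in $\Cc$.
\begin{itemize}
\item[\rm(i)] If $\Omega$ is not exceptional, every solution has admissible traces. Every choice of admissible traces on the ends of positive aperture is realized by exactly one solution.
\item[\rm(ii)] If $\Omega$ is exceptional, the solution is unique up to an additive constant.
\end{itemize}
\end{thm}
In particular, in case (i) the solution is unique if and only if $\alpha_-=\alpha_+$ on each end of positive aperture.

\begin{proof}
We have seen that traces are admissible. To realize given traces, we change the data of $u_n$ on the outer arc of each end of positive aperture. Extend $g$ by $\alpha_\pm$ outside $(\theta_-,\theta_+)$. At the angle $\theta$, prescribe the mean of $[g]_{-n}^n$ over $(\theta-\frac1n,\theta+\frac1n)$.

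Let $\theta_-<\theta'<\theta''<\theta_+$ and $\delta>0$, and define $E'$ by \eqref{Eprime}. Note that $\theta<\theta'$ on $E'$. If $x_0$ is large, then $y$ is large on $E'$, so that $v_a(x-x_0,y)\ge-\delta$ there. For large $x_0$ and $n$, the boundary data of $u_n$ in $\overline{E'}$ are at most $g(\theta'')+\delta$. By Lemma \ref{MP},
\begin{equation}\label{tr}
u_n\le g(\theta'')+2\delta+v_a(x-x_0,y)\qquad\text{on }E'\cap\Dbb_n .
\end{equation}
A symmetric lower bound holds near the other side. These bounds replace the one in step (a) of Case \ref{case1}. Steps (b)--(d) do not occur, since no end has aperture $\pi$. So a subsequence of $u_n$ converges to a solution $u$.

By homogeneity, $v_a(x-x_0,y)\to0$ along each ray of direction $\theta\in(\theta_-,\theta')$. Letting $\delta\to0$ and $\theta''\to\theta$ in \eqref{tr}, and arguing in the same way with the lower bound, we see that $u$ has trace $g$.

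\smallskip
For uniqueness, let $u,v$ be solutions with the same traces. It suffices to show that $u-v$ is constant, since in case (i) an edge $C_i$ or a trace then forces the constant to vanish. In each end, $\theta_u(t)=\theta_v(t)$ for almost every $t\in(\alpha_-,\alpha_+)$. Indeed, if the two differ, the common trace equals $t$ on an interval, and this happens for only countably many $t$. From now on we use only levels that are good for $u$ and $v$ in all ends and satisfy this equality. We write $\theta(t)$ for the common value.

Put $Y=X_u-X_v$. For $\delta>0$ and large $T$, let
\[
w_T=\Bigl[\,[u]_{-T}^T-[v+\delta]_{-T}^T\Bigr]_0^1 .
\]
This function is locally Lipschitz and vanishes near each point of each edge.

\begin{ass}\label{as5}
For fixed $T$, $\displaystyle\iint_{\{w_T>0,\ R<r<2R\}}|Y|=o(R)$ as $R\to\infty$.
\end{ass}
Choose levels $t_0<\dots<t_m$ with $t_0<-T-\delta$, $t_m>T$ and gaps less than $\delta/3$. Then $\{w_T>0\}$ is covered by the sets $V_j=\{v<t_j,\ u>t_{j+1}\}$. Fix $j$ and an end $E$. By Lemma \ref{level}, $V_j\cap E$ is bounded unless $\alpha_-<t_j<t_{j+1}<\alpha_+$ and $\theta(t_j)=\theta(t_{j+1})$.

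In that case \eqref{sep} shows that $E\cap\{t_j<u<t_{j+1}\}$ has finite hyperbolic area, and likewise for $v$. By \eqref{coarea}, there is a level $t\in(t_j,t_{j+1})$ with $\mu_t(E)<\infty$ for both $u$ and $v$. Let $e$ be the unit vector of direction $\theta(t)$, and let $(\lambda,z)$ be orthonormal coordinates with $\lambda(p)=p\cdot e$.

Parametrize the curve $\Gamma_t$ of $u$ by arclength as $\sigma(s)$. By \eqref{dpsi}, $\psi(\sigma(s))\ge s-C$, and then $|\sigma(s)|\ge s-C$ by \eqref{lip}. For $s'>s$ it follows that
\[
\sigma(s)\cdot\frac{\sigma(s')}{|\sigma(s')|}\ge|\sigma(s')|-(s'-s)\ge s-C .
\]
Letting $s'\to\infty$ gives $\sigma(s)\cdot e\ge s-C$. Thus $\int|\sigma'-e|^2ds<\infty$, and so $z(\sigma(s))=o(\sqrt s)$. Applying \eqref{lip} to $\sigma(0)$, and to $\sigma(s)$ with $s\to\infty$, we also get $\lambda-C\le\psi\le r+C$ on $E$. The same facts hold for $v$.

Let $0<\varepsilon<1$. Since $V_j\subset\{v<t<u\}$, for large $R$ the set $V_j\cap E\cap\{R<r<2R\}$ lies in
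\[
W=E\cap\{R/2\le\lambda\le2R,\ |z|\le\varepsilon\sqrt R\}.
\]
The set $W$ is convex, has area at most $3\varepsilon R^{3/2}$, and $|\psi-\lambda|\le C$ on it. Integrating along lines parallel to $e$, we find
\[
\iint_W|D\psi-e|^2\le2\iint_W(1-\psi_\lambda)\le C\varepsilon\sqrt R .
\]
By the Cauchy-Schwarz inequality, $\iint_W|D\psi-e|\le C\varepsilon R$. The same holds for the conjugate function of $v$. Hence $\iint_W|Y|\le C\varepsilon R$, with $C$ independent of $\varepsilon$.\hfill$\Diamond$

\smallskip
Let $T\to\infty$ through levels such that $\Lambda_u(\pm T),\Lambda_v(\pm T)\le1$ in all ends. Put $Z_T=\{u\ge T>v\}\cup\{u>-T>v\}$.

\begin{ass}\label{as6}
Outside fixed Euclidean disks about the vertices other than $\infty$, the hyperbolic area of $Z_T$ tends to $0$.
\end{ass}
Within any $\Dbb_R$ this follows from dominated convergence. Let $R$ and $T$ be large. By Lemma \ref{level}, in $E\cap\{r>R\}$ each of the two parts of $Z_T$ is empty or lies in $\{|\theta-\theta(\pm T)|\le Cr^{-1/4}\}$, with $C$ independent of $T$. The hyperbolic area of this region is $O(R^{-1/4})$.\hfill$\Diamond$

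\smallskip
Let $G_T=\{\delta<u-v<\delta+1,\ u<T,\ v+\delta>-T\}$. On $G_T$ we have $Dw_T=Du-Dv$. At almost every other point, either $Dw_T=0$, or the point lies in $Z_T$ and $Dw_T$ equals $Du$ or $-Dv$. By \eqref{el1},
\[
Y\cdot Du\ge-(1-|X_u|)|Du|\ge-y^{-2},\qquad\text{and likewise}\qquad-Y\cdot Dv\ge-y^{-2}.
\]
Let $0\le\eta\le1$ be a cutoff function that vanishes near the vertices other than $\infty$ and equals $1$ outside small disks about them. The function $\eta\,w_T\,[2-r/R]_0^1$ has compact support in $\Omega$, and we test $\Div Y=0$ with it. Letting $R\to\infty$ and using Assertion \ref{as5}, we obtain
\[
\iint_{G_T}\eta\,Y\cdot(Du-Dv)\le\iint_{Z_T}\frac\eta{y^2}+2\iint|D\eta| .
\]
Now let $T\to\infty$, using Assertion \ref{as6}, and then let $\eta\to1$ with $\iint|D\eta|\to0$. By \eqref{mono}, $Du=Dv$ on $\{\delta<u-v<\delta+1\}$. Since $\delta$ is arbitrary and $u,v$ can be exchanged, $Du=Dv$ wherever $u\ne v$. Therefore $u-v$ is constant.
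\end{proof}

\begin{rem}\label{sharp}
(i) Theorem \ref{main} fails for unbounded data. Take $\Omega=\{\pi/4<\theta<\pi/2\}$, with $+\infty$ on the vertical edge and $f=r$ on the other. Then \eqref{cond} holds and no end is grazing. Suppose that $u$ is a solution. For almost every large $t$, the set $\{u=t\}$ crosses $\kappa$ an odd number of times, so one of its arcs leaves $\kappa$ and never returns. For suitable good $t$, Corollary \ref{hug} keeps this arc in $\{\theta>3\pi/8\}$, so it is unbounded. But the count in the proof of Lemma \ref{level} also applies with $\alpha_-=\alpha_+=+\infty$, and shows that the level set is bounded. Hence there is no solution.

(ii) Theorem \ref{class} fails for ends that are not conical. On $\{y>1\}$ with $f=0$, each function $c\,(1-1/y)$, $c\in\rr$, is a solution. Its radial limit is $c$, although $\alpha_-=\alpha_+=0$.
\end{rem}

\end{document}
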